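\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\TT}{\mathcal T}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Sharp monotonicity and gradient bounds]{Sharp monotonicity of the energy and gradient bounds for the normalized $p$-Laplacian evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee and Garofalo proved that the Gaussian $p$-energy of a solution of the normalized $p$-Laplacian evolution, multiplied by $(T-t)^{p/2}$, is non-increasing. We show that the optimal exponent is $(p-2)^2/(2p)$, for every $p>1$ and in every dimension, and we find the optimal exponent for all other powers of the gradient. We then prove a stronger, hypercontractive monotonicity formula, in which the power of the gradient increases with time. It yields a mean value inequality for the gradient whose constant is optimal and independent of the dimension. The results hold for all viscosity solutions of Tychonoff growth.
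\end{abstract}

\maketitle

\section{Introduction}

In $\Rn\times I$, where $I$ is an open interval, we consider the equation
\[
|Du|^{p-2}u_t=\dv(|Du|^{p-2}Du),\qquad 1<p<\infty.
\]
It is always understood in the viscosity sense and in the normalized form
\begin{equation}\label{me}
u_t=\Delta u+(p-2)\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2}.
\end{equation}
For $p=2$ this is the heat equation, and its limit as $p\to1$ is the level set mean curvature flow of \cite{CGG}, \cite{ES}. It also describes tug-of-war games with noise \cite{MPR}.

Let $G(x,y,t)=(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$ be the heat kernel. Banerjee and Garofalo \cite[Theorem 8.2]{BG} extended Struwe's monotonicity formula \cite{S} to \eqref{me}. They proved that if the initial datum is Lipschitz and constant outside a compact set, then
\begin{equation}\label{old}
t\mapsto (T-t)^{p/2}\int_{\Rn}|Du(y,t)|^p\,G(x,y,T-t)\,dy
\end{equation}
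is non-increasing. Much has since been learned about \eqref{me}. Jin and Silvestre \cite{JS} proved that the gradient is H\"older continuous. Second order Sobolev estimates were obtained in \cite{HL}, \cite{DPZZ}, \cite{FPS}, the local boundedness of $u_t$ in \cite{LY}, and a sharp Li--Yau inequality in \cite{BGM}. To our knowledge, however, \eqref{old} has not been improved.

The power $p/2$ makes \eqref{old} invariant under parabolic dilations, but it is never optimal when $p>1$. We prove that
\begin{equation}\label{new}
t\mapsto (T-t)^{\frac{(p-2)^2}{2p}}\int_{\Rn}|Du(y,t)|^p\,G(x,y,T-t)\,dy
\end{equation}
is non-increasing, and that no smaller exponent works in any dimension. Even \eqref{new} loses information as $t\to T$, since for $p\ne2$ the prefactor tends to zero. The remedy is to let the power of the gradient grow. If $q(t)=p-1+\frac{\kappa}{T-t}>1$, with $\kappa>0$, then
\begin{equation}\label{hyper}
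t\mapsto C_{p,q(t)}\left(\int_{\Rn}|Du(y,t)|^{q(t)}\,G(x,y,T-t)\,dy\right)^{1/q(t)}
\end{equation}
is non-increasing, where $C_{p,q}$ is the explicit number in \eqref{constants}. This quantity is constant along certain non-trivial solutions. Letting $t\to T$ we obtain, as a special case,
\begin{equation}\label{mean}
|Du(x,T)|^p\le (p-1)^{\frac{p-2}{2}}\int_{\Rn}|Du(y,t)|^p\,G(x,y,T-t)\,dy,
\end{equation}
and the constant is the best possible for all $p>1$ and $n\ge1$.

The paper is organized as follows. Section \ref{S:pre} fixes the class of solutions and the notation. Section \ref{S:ex} describes the one-dimensional solutions which show that our results are optimal. In Section \ref{S:loc} we prove an exact local energy identity for viscosity solutions. In Section \ref{S:mon} we deduce \eqref{new} and its analogue for $|Du|^q$, in the full range of $q$ for which one exists, see Theorem \ref{T:struwe}. Section \ref{S:lsi} contains a logarithmic Sobolev inequality adapted to the direction of $Du$. In Section \ref{S:hyp} we use it to prove \eqref{hyper} and \eqref{mean}, see Theorems \ref{T:hyper} and \ref{T:mean}.

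We close with the origin of the ideas. The starting point is the computation in \cite[Section 8]{BG}, where a square is discarded. We recover part of that square from a divergence identity. Identities of this kind are the basis of the Hessian estimates in \cite{DPZZ} and \cite{FPS}. Passing from a logarithmic Sobolev inequality to norms with a moving exponent is the method of Gross \cite{Gr}. When $p=2$, the monotonicity of \eqref{hyper} follows from Nelson's theorem \cite{N}, and Theorem \ref{T:mean} from the Harnack inequality of F.-Y. Wang \cite{W}.

\section{Preliminaries}\label{S:pre}

We use the notion of solution in \cite{BG}, without requiring boundedness.

\begin{dfn}
A continuous function $u$ is a \emph{viscosity subsolution} of \eqref{me} if, whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at a point, at that point
\[
\phi_t\le\Delta\phi+(p-2)\langle D^2\phi\,e,e\rangle,
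\]
with $e=D\phi/|D\phi|$ if $D\phi\neq0$, and for some $|e|\le1$ if $D\phi=0$. It is a \emph{solution} if $u$ and $-u$ are subsolutions. We denote by $\TT(I)$ the class of solutions in $\Rn\times I$ such that, for each compact $J\subset I$, there is $M$ with $|u(y,t)|\le Me^{M|y|^2}$ on $\Rn\times J$.
\end{dfn}

The following result is due to Jin and Silvestre \cite{JS}. Here $Q_r=B_r\times(-r^2,0]$.

\begin{thrm}\label{T:JS}
There are $\alpha_0\in(0,1)$ and $C$, depending only on $n$ and $p$, such that every bounded solution in $Q_1$ satisfies $\|Du\|_{C^{\alpha_0}(Q_{1/2})}\le C\|u\|_{L^\infty(Q_1)}$.
\end{thrm}

Thus $w=|Du|$ is continuous and $U=\{w>0\}$ is open. In $U$ the function $u$ is a viscosity solution of a linear uniformly parabolic equation with H\"older coefficients. By the Schauder theory it is a classical solution there, and by iteration $u\in C^\infty(U)$. Moreover, if $u\in\TT(I)$ and $J\subset I$ is compact, then for some $M$
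\begin{equation}\label{growth}
1+w(y,t)\le Me^{M|y|^2}\qquad\text{on }\Rn\times J.
\end{equation}

Let $P_hf(x)=\int G(x,y,h)f(y)\,dy$. Given a \emph{pole} $(x,T)$, we write for $t<T$
\[
\tau=T-t,\qquad \rho(y,t)=G(x,y,\tau),\qquad E_q(t)=\int_{\Rn}w^q\rho\,dy,\qquad N_q(t)=E_q(t)^{1/q},
\]
and $\tau_i=T-t_i$. The value $+\infty$ is allowed. By H\"older's inequality, $N_q(t)$ is non-decreasing in $q$. Throughout the paper
\[
a=p-1,\qquad b=q-1,\qquad k=q-p+1.
\]
These numbers satisfy
\begin{equation}\label{abk}
q(a-1)=ab-k,\qquad q^2=(ab+k)+(a+bk).
\end{equation}
Our two sharp constants are
\begin{equation}\label{constants}
\gamma_{p,q}=\frac{(\sqrt{ab}-\sqrt k)^2}{2q},\qquad
C_{p,q}=a^{-\frac1{2q}}\Big(\frac bk\Big)^{\frac{b}{2q}}.
\end{equation}
The first is defined for $q\ge\max\{1,a\}$, and the second for $q\ge1$, $q>a$, with $0^0=1$. Note that $\gamma_{p,p}=\frac{(p-2)^2}{2p}$, that $C_{p,p}^p=(p-1)^{\frac{p-2}2}$, and that $C_{p,q}\to1$ as $q\to\infty$. Both constants come from the function
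\[
F_{q,\Lambda}(\sigma)=ab\Big(1-\frac1\sigma\Big)-k(\sigma-1)+\Lambda(\sigma-1-\log\sigma),\qquad
\Gamma(q,\Lambda)=\frac1{2q^2}\sup_{\sigma>0}F_{q,\Lambda}(\sigma).
\]

\begin{lemma}\label{L:const}
\emph{(i)} If $q\ge\max\{1,a\}$, then $q\,\Gamma(q,0)=\gamma_{p,q}$. If $0<q<\max\{1,a\}$, then $\Gamma(q,0)=\infty$. If $\Lambda>k$, then $\Gamma(q,\Lambda)=\infty$.

\emph{(ii)} Let $q>\max\{1,a\}$ and $0\le\Lambda\le k$. The supremum is attained at the unique positive root $\sigma$ of
\begin{equation}\label{sigma}
(k-\Lambda)\sigma^2+\Lambda\sigma=ab,
\end{equation}
which depends continuously on $(q,\Lambda)$, and
\begin{equation}\label{Gamma}
2q^2\,\Gamma(q,\Lambda)=ab+k-2(k-\Lambda)\sigma-2\Lambda-\Lambda\log\sigma.
\end{equation}
Moreover, $\Gamma(q,k)=-k\,\p_q\log C_{p,q}$.
\end{lemma}

\begin{proof}
Part (i) follows from $F_{q,0}=ab+k-ab/\sigma-k\sigma$ and from the behavior of $F_{q,\Lambda}$ as $\sigma\to\infty$. For (ii), observe that $\sigma^2F_{q,\Lambda}'=ab-(k-\Lambda)\sigma^2-\Lambda\sigma$. When $\Lambda=k$ the root is $ab/k$, so $2q^2\Gamma=ab-k-k\log(ab/k)$. On the other hand, \eqref{abk} gives $2q^2\p_q\log C_{p,q}=\log(ab/k)+1-ab/k$.
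\end{proof}

\section{Explicit solutions}\label{S:ex}

If $v(y_1,t)>0$ solves $v_t=av_{y_1y_1}$, then
\begin{equation}\label{oneD}
u(y,t)=\int_0^{y_1}v(r,t)\,dr+a\int_{t_1}^tv_{y_1}(0,t')\,dt'
\end{equation}
is a classical solution of \eqref{me}, and $w=v$.

\begin{prop}\label{P:gauss}
Let $x=0$ and $t_1<T$.

\emph{(i)} Let $q(t)>0$ be a $C^1$ function, $\Lambda=\tau q'$, and $\sigma_1>0$. There is a solution of class $\TT$, defined for $t$ near $t_1$, such that
\[
\tau\frac{d}{dt}\log N_{q(t)}(t)=\frac{F_{q,\Lambda}(\sigma_1)}{2q^2}\qquad\text{at }t=t_1.
\]

\emph{(ii)} If $q(t)=a+\kappa/\tau$ with $\kappa>0$, there is a solution for which $C_{p,q(t)}N_{q(t)}(t)$ is a positive constant on $\{t<T: q(t)>1\}$.
\end{prop}

\begin{proof}
Take $v=\ell(t)e^{\omega(t)y_1^2/2}$, where $\omega'=2a\omega^2$ and $\ell'=a\omega\ell$, $\ell>0$. As long as $2\tau q\omega<1$, we have $N_q=\ell\,\sigma^{1/(2q)}$ with $\sigma=(1-2\tau q\omega)^{-1}$. The value $\sigma(t_1)>0$ can be prescribed freely. Put $\xi=2\tau q\omega=1-1/\sigma$. Then $\tau q\,\xi'=\xi(\Lambda-q+a\xi)$ and $\sigma'=\sigma^2\xi'$. Since $\sigma\xi=\sigma-1$ and $(\sigma-1)\xi=\sigma-1-\xi$,
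\[
2q^2\tau\frac d{dt}\log N_q=aq\xi+(\sigma-1)(\Lambda-q+a\xi)-\Lambda\log\sigma=F_{q,\Lambda}(\sigma).
\]
This proves (i). In case (ii) we have $\Lambda=k$ and $(\tau b)'=1-a$. Hence $\omega=\frac{a-1}{2a\tau b}$ solves $\omega'=2a\omega^2$, and it gives $\sigma=ab/k$. The conclusion follows from Lemma \ref{L:const}(ii).
\end{proof}

\begin{prop}\label{P:dual}
Let $q\ge1$, $t<T$ and $x,z\in\Rn$. The supremum of $w(z,T)/N_q(t)$ over all non-constant bounded solutions is at least $C_{p,q}\,e^{|x-z|^2/(4k\tau)}$ if $q>a$. It is infinite if $q\le a$ and $p>2$.
\end{prop}

\begin{proof}
We may assume that $x=0$ and $z=z_1e_1$. In \eqref{oneD} take the bounded $v$ with datum $0\le v_0\in C_0^\infty(\R)$ at time $t-\ve$, and let $\ve\to0$. If $G_1$ is the heat kernel on $\R$, the ratio tends to
\[
\int G_1(z_1,r,a\tau)v_0(r)\,dr\Big/\Big(\int v_0(r)^q\,G_1(0,r,\tau)\,dr\Big)^{1/q}.
\]
The supremum over $v_0$ is the norm of $G_1(z_1,\cdot,a\tau)/G_1(0,\cdot,\tau)$ in $L^{q^*}(G_1(0,r,\tau)dr)$, where $q^*=q/b$. For $q>1$ we have $q^*/a-(q^*-1)=k/(ab)$. The norm is therefore finite exactly when $k>0$, and completing the square gives the value $a^{-1/2}(ab/k)^{1/(2q^*)}e^{z_1^2/(4k\tau)}$, as claimed. For $q=1$ it is a supremum norm, equal to $a^{-1/2}e^{z_1^2/(4k\tau)}$ if $a<1$ and to $\infty$ if $a>1$.
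\end{proof}

\section{A local energy identity}\label{S:loc}

In this section $u$ is any solution in $\Omega\times I$, with $\Omega\subset\Rn$ open. On $U$ we set $\nu=Du/w$, $\p_\nu=\langle\nu,D\rangle$, $\Pi=\mathrm{Id}-\nu\otimes\nu$, and
\[
\alpha=\p_\nu\log w,\qquad m=\Pi\,D\log w,\qquad S=w^{-1}\,\Pi\,D^2u\,\Pi.
\]
From $Dw=D^2u\,\nu$ we get $D\nu=w^{-1}\Pi D^2u=S+m\otimes\nu$. Consequently,
\begin{equation}\label{Dnu}
\p_\nu\nu=m,\qquad |D\nu|^2=|S|^2+|m|^2,\qquad \tr\big((D\nu)^2\big)=|S|^2.
\end{equation}
Equation \eqref{me} reads $u_t=\Delta u+(a-1)\p_\nu w$. Since $w_t=\p_\nu u_t$ and $\Delta w=\p_\nu\Delta u+w|D\nu|^2$, we find
\begin{equation}\label{w}
w_t=\Delta w+(a-1)\p_\nu\p_\nu w-w\,(|S|^2+|m|^2)\qquad\text{in }U.
\end{equation}

By a \emph{weight} we mean a function $\phi=\eta^4\phi_0$, with $0\le\eta\in C_0^\infty(\Omega)$ and $\phi_0(y,t)$ smooth and positive. On $U\cap\{\phi>0\}$ we define, for $c\in\R$,
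\[
\beta=\dv\nu+\p_\nu\log\phi,\qquad
L_c\phi=\phi_t+\Delta\phi-c\,\phi\,\langle D^2(\log\phi)\nu,\nu\rangle,
\]
\[
H=\alpha^2+\beta^2+|m|^2+|S|^2.
\]
The function $L_c\phi$ is bounded on compact time intervals. Integrals involving these quantities are taken over $U\cap\{\phi>0\}$.

\begin{lemma}\label{L:id}
Let $\Psi(r,t)$ be smooth in $r$ and $C^1$ in $t$, and let it vanish for $r\le\delta$, where $\delta>0$. Evaluate $\Psi$ and its derivatives at $r=w$, and denote $r$-derivatives by primes. Then, for every $c=c(t)$,
\begin{equation}\label{id}
\frac d{dt}\int\phi\Psi+\int\phi\,\mathcal R=\int(\Psi L_c\phi+\phi\,\Psi_t),
\end{equation}
where
\begin{align*}
\mathcal R={}&a\Psi''w^2\alpha^2+(a-1+c)\Psi'w\,\alpha\beta+c\Psi\beta^2\\
&+\big(\Psi''w^2+(1-c)\Psi'w\big)|m|^2+(\Psi'w-c\Psi)|S|^2.
\end{align*}
\end{lemma}

\begin{proof}
All the integrands are supported in a compact part of $U$, where $u$ is smooth. Integrating by parts,
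\begin{align*}
\int\phi\Psi'\Delta w&=\int\Psi\Delta\phi-\int\phi\Psi''w^2(\alpha^2+|m|^2),\\
\int\phi\Psi'\p_\nu\p_\nu w&=-\int w\alpha\dv(\phi\Psi'\nu)=-\int\phi\,(\Psi''w^2\alpha^2+\Psi'w\,\alpha\beta).
\end{align*}
Together with \eqref{w}, this gives \eqref{id} for $c=0$. Next, by \eqref{Dnu},
\[
\p_\nu\beta=\phi^{-1}\dv(\phi m)-|S|^2+\langle D^2(\log\phi)\nu,\nu\rangle.
\]
The field $\phi\Psi\beta\nu$ is smooth and compactly supported, and its divergence vanishes where $\phi=0$. We integrate this divergence and use $\int\Psi\dv(\phi m)=-\int\phi\Psi'w|m|^2$, obtaining
\[
\int\phi\,\big(\Psi\beta^2+\Psi'w\,\alpha\beta-\Psi'w|m|^2-\Psi|S|^2\big)=-\int\phi\Psi\langle D^2(\log\phi)\nu,\nu\rangle.
\]
Adding $c$ times this identity proves \eqref{id}.
\end{proof}

If $\Psi=r^q$ were allowed, we would have $\mathcal R=w^q\mathcal Q_c$, where by \eqref{abk}
\begin{equation}\label{Q}
q\,\mathcal Q_c=ab\,\zeta^2+(qc-ab-k)\zeta\beta+k\beta^2+q(q-c)\big(q|m|^2+|S|^2\big),\qquad \zeta=q\alpha+\beta.
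\end{equation}
The next result shows that this choice is legitimate: the critical set of $u$ contributes nothing. We fix a smooth non-decreasing function $\chi$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

\begin{prop}\label{P:id}
Let $[t_1,t_2]\subset I$, let $q\in C^1([t_1,t_2])$ with $q>\max\{1,a\}$, and put $c_0=(ab+k)/q$. There is $C$, depending only on $p$ and on the range of $q$, such that for every weight
\begin{equation}\label{cacc}
\int_{t_1}^{t_2}\!\!\int\phi\,w^qH\le C\int\phi\,w^q\Big|_{t=t_1}+C\int_{t_1}^{t_2}\!\!\int w^q\big(|L_{c_0}\phi|+\phi\,|q'\log w|\big).
\end{equation}
Furthermore, for every continuous function $c(t)$,
\begin{equation}\label{exact}
\int\phi\,w^q\,\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int\phi\,w^q\mathcal Q_c=\int_{t_1}^{t_2}\!\!\int w^q\big(L_c\phi+\phi\,q'\log w\big).
\end{equation}
\end{prop}

\begin{proof}
Let $\psi$ be a smooth convex function which vanishes on $[0,1]$, equals $e^{-1/(r-1)}$ for $r$ slightly larger than $1$, and has $\psi'=1$ for large $r$. Then $\psi_\delta(r)=\delta\psi(r/\delta)$ satisfies $\psi_\delta\le r$, and $\psi_\delta\to r$ as $\delta\to0$. We apply Lemma \ref{L:id} with $\Psi=\psi_\delta^q$ and $c=c_0$. Note that $0<c_0<q$ and $q(a-1+c_0)=2ab$, by \eqref{abk}.

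Where $\Psi>0$, convexity gives $\lambda:=\psi_\delta/(w\psi_\delta')\in(0,1]$. Also, $\Psi'w=q\Psi/\lambda$ and $\Psi''w^2\ge qb\,\Psi/\lambda^2$. Therefore
\[
\frac{\mathcal R}{\Psi}\ge\frac{ab}q\Big(\frac{q\alpha}\lambda+\beta\Big)^2+\frac kq\beta^2+q\big(b+(1-c_0)\lambda\big)\frac{|m|^2}{\lambda^2}+(q-c_0)|S|^2.
\]
Since $b+(1-c_0)\lambda\ge\min\{b,q-c_0\}>0$ and $\lambda\le1$, we have $\mathcal R\ge C^{-1}\Psi H$. We integrate \eqref{id} in time and let $\delta\to0$, using Fatou's lemma on the left and bounded convergence on the right. This proves \eqref{cacc}.

Now take $\Psi=\chi(r/\delta)r^q$. Then $|\mathcal R|\le Cw^qH$ uniformly in $\delta$, and $\mathcal R\to w^q\mathcal Q_c$ pointwise in $U$. In view of \eqref{cacc}, dominated convergence gives \eqref{exact}.
\end{proof}

\begin{cor}\label{C:brakke}
Let $q\ge\max\{1,a\}$ be constant and $\gamma=\gamma_{p,q}$. For every weight,
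\begin{equation}\label{brakke}
\int\phi\,w^q\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int w^q\,L_{2\gamma}\phi.
\end{equation}
\end{cor}

\begin{proof}
If $q>\max\{1,a\}$, take $c=2\gamma$ in \eqref{exact}. Then $c\le c_0<q$ and $qc-ab-k=-2\sqrt{abk}$. Hence $q\mathcal Q_c\ge(\sqrt{ab}\,\zeta-\sqrt k\,\beta)^2\ge0$. The endpoint follows by letting $q\downarrow\max\{1,a\}$.
\end{proof}

For $p=q=1$ one has $2\gamma=1$, and \eqref{brakke} is formally a familiar consequence of Brakke's inequality \cite{Br}, integrated over the level sets.

\section{Energy estimates and monotonicity}\label{S:mon}

We can now give the optimal form of \eqref{old}.

\begin{thrm}[Sharp Struwe monotonicity formula]\label{T:struwe}
Let $u\in\TT(I)$ and $q\ge\max\{1,p-1\}$, and let
\[
\gamma=\gamma_{p,q}=\frac{\big(\sqrt{(p-1)(q-1)}-\sqrt{q-p+1}\,\big)^2}{2q}.
\]
For every $x\in\Rn$ and $T\in\R$, the function
\[
t\mapsto(T-t)^{\gamma}\int_{\Rn}|Du(y,t)|^q\,G(x,y,T-t)\,dy\ \in[0,\infty]
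\]
is non-increasing on $I\cap(-\infty,T)$.

In every dimension the monotonicity fails if $\gamma$ is replaced by a smaller number. If $0<q<\max\{1,p-1\}$, it fails for every exponent. In both cases it fails for a solution of the Cauchy problem with datum in $C_0^\infty(\Rn)$.
\end{thrm}

We first record the effect of cutting off the Gaussian. Let $\eta_R(y)=\eta((y-x)/R)$, $R\ge1$, where $0\le\eta\le1$, $\eta=1$ on $B_1$ and $\eta\in C_0^\infty(B_2)$. We have $\rho_t+\Delta\rho=0$ and $D^2\log\rho=-\mathrm{Id}/(2\tau)$. Moreover $|y-x|\,|D\eta_R|\le C$. Hence, for $c$ bounded and $\tau$ bounded away from zero,
\begin{equation}\label{cut}
\Big|L_c(\eta_R^4\rho)-\frac c{2\tau}\,\eta_R^4\rho\Big|\le C\rho\,\mathbf 1_{\{|y-x|\ge R\}},
\end{equation}
with $C$ independent of $R$.

\begin{proof}[Proof of Theorem \ref{T:struwe}]
Let $t_1<t_2<T$, with $t_1,t_2\in I$ and $E_q(t_1)<\infty$.

\emph{Step 1.} Assume that $\int_{t_1}^{t_2}E_q\,dt<\infty$. By \eqref{cut} and \eqref{brakke} with $\phi=\tau^\gamma\eta_R^4\rho$,
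\[
\tau_2^\gamma\int\eta_R^4\,w^q\rho\,\Big|_{t=t_2}\le\tau_1^\gamma E_q(t_1)+C\int_{t_1}^{t_2}\!\!\int_{|y-x|\ge R}w^q\rho.
\]
Letting $R\to\infty$ gives $\tau_2^\gamma E_q(t_2)\le\tau_1^\gamma E_q(t_1)$.

\emph{Step 2.} We show that the assumption of Step 1 always holds. Let $M$ be as in \eqref{growth} for $J=[t_1,t_2]$, and choose $h>0$ with $8qMh<1$ and $2h<\tau_2$. Let $t_*,t\in J$ with $0\le t-t_*\le h$. By \eqref{growth}, Step 1 applies on $[t_*,t]$ to every pole $(x',t_*+2h)$. It yields
\[
P_{2h-(t-t_*)}\big(w^q(\cdot,t)\big)\le2^\gamma P_{2h}\big(w^q(\cdot,t_*)\big)\qquad\text{in }\Rn.
\]
Applying $P_{T-t_*-2h}$ to both sides, we find $E_q(t)\le2^\gamma E_q(t_*)$. After finitely many steps, $E_q$ is bounded on $J$.

\emph{Step 3.} We turn to the optimality, with $x=0$ and $T>0$. Suppose that $\gamma'<\gamma_{p,q}$, or that $q<\max\{1,a\}$ and $\gamma'$ is arbitrary. By Lemma \ref{L:const}(i) there is $\sigma_1$ with $F_{q,0}(\sigma_1)>2q\gamma'$. Proposition \ref{P:gauss}(i), with $t_1=0$, gives a solution \eqref{oneD} and a small $t_2>0$ such that
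\begin{equation}\label{fail}
(T-t_2)^{\gamma'}E_q(t_2)>T^{\gamma'}E_q(0).
\end{equation}
By monotone convergence in the heat kernel representation of $v$, \eqref{fail} persists when $v(\cdot,0)$ is multiplied by a cutoff equal to $1$ on a large interval. The corresponding solution $u$ is bounded, and so are all the derivatives of its datum $g$.

Let $u_R$ be the solution with datum $\eta_Rg$. These data are bounded in $C^2$, so the $u_R$ are uniformly bounded and uniformly Lipschitz in $(y,t)$, see \cite[Section 5]{BG}. By stability and the comparison principle \cite[Theorem 3.3]{BG}, $u_R\to u$ locally uniformly. By Theorem \ref{T:JS}, $Du_R(\cdot,t_2)\to Du(\cdot,t_2)$ pointwise. Dominated convergence shows that \eqref{fail} holds for $u_R$ when $R$ is large.
\end{proof}

\begin{rmrk}
For the solutions considered in \cite{BG}, with datum $g$ at $t=0$, all our estimates extend to the initial time. Indeed, $Du$ is bounded, and $Du(\cdot,t)\rightharpoonup Dg$ in $L^p(G(x,y,T)dy)$ as $t\downarrow0$. By \eqref{old} and uniform convexity the convergence is strong, and so $E_q(t)\to E_q(0)$ for every $q$. For $q=p$, the quantity \eqref{old} is the product of \eqref{new} and the decreasing factor $(T-t)^{2(p-1)/p}$.
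\end{rmrk}

\begin{rmrk}
Some growth condition is needed. After a rescaling of time, Tychonoff's non-trivial one-dimensional caloric function with zero initial datum solves \eqref{me} for every $p$, and it violates the conclusion.
\end{rmrk}

\section{A logarithmic Sobolev inequality}\label{S:lsi}

For $p\neq2$, the extremal solutions in Proposition \ref{P:gauss}(ii) change the variance of $\rho$ in the single direction $\nu$. They are therefore not extremal for the inequality of Gross. We need a version of that inequality which singles out a direction varying from point to point.

The proof follows the transport argument of Cordero-Erausquin \cite{CE}, with a field of matrices inserted as in Serre's work \cite{Se}. Closely related inequalities appear in \cite{EsS} and \cite{JW}. In this section $t$ is fixed and $x=0$.

\begin{lemma}\label{L:lsi}
Let $f\in C_0^\infty(\Rn)$ be a probability density, and let $A$ be a smooth field of positive definite symmetric matrices near the support of $f$. Put $V=\dv(fA)/f$ on $\{f>0\}$. Then
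\[
\int f\log\frac f\rho\le\tau\int f\,\Big|V+\frac y{2\tau}\Big|^2+\int f\,(\tr A-n-\log\det A).
\]
\end{lemma}

\begin{proof}
By scaling we may assume that $2\tau=1$. Let $Z_R=\int_{B_R}\rho$. By Brenier's theorem \cite{Bre}, there is a convex $\Phi$ whose gradient transports $f\,dy$ to $Z_R^{-1}\rho\,\mathbf 1_{B_R}dy$. Since the target is bounded, $\Phi$ can be taken Lipschitz on $\Rn$. By McCann's theorem \cite{Mc}, $f=Z_R^{-1}\rho(D\Phi)\det X$ holds $f\,dy$-almost everywhere, where $X$ is the absolutely continuous part of the distributional Hessian of $\Phi$.

The inequality $\log r\le r-1$, applied to the eigenvalues of $A^{1/2}XA^{1/2}$, gives $\log\det X\le\tr(AX)-n-\log\det A$. Hence
\[
\log\frac f\rho\le\frac{|y|^2}2-\frac{|D\Phi|^2}2+\tr(AX)-n-\log\det A-\log Z_R.
\]
The singular part of the Hessian is non-negative, and $\dv(fA)=0$ where $f=0$. Thus
\[
\int f\tr(AX)\le-\int f\langle D\Phi,V\rangle\le\frac12\int f\,(|D\Phi|^2+|V|^2).
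\]
Finally, $\int f\langle V,y\rangle=-\int f\tr A$, so that $\frac12\int f(|y|^2+|V|^2)=\frac12\int f|V+y|^2+\int f\tr A$. We combine these facts and let $R\to\infty$.
\end{proof}

From now on $\beta$, $\zeta$, $H$ and $\mathcal Q_c$ are formed with $\rho$ in place of $\phi$. When $0<E_q<\infty$, we write $\E$ for the integral with respect to the probability measure $w^q\rho\,dy/E_q$, and we let $\Ent=\E\log(w^q/E_q)$.

\begin{prop}\label{P:lsi}
Assume that $0<E_q<\infty$ and $\E(H+|\log w|)<\infty$. For every $s>0$,
\begin{equation}\label{lsi}
\Ent\le\tau\,\E\big[(s\zeta-\beta)^2+(b+s)^2|m|^2\big]+s-1-\log s.
\end{equation}
\end{prop}

\begin{proof}
Let $\xi=\chi(w/\delta)\eta_R$. We apply Lemma \ref{L:lsi} with $f$ proportional to $\xi^2w^q\rho$ and with $A=\mathrm{Id}+(s-1)\nu\otimes\nu$. Then $\tr A-n-\log\det A=s-1-\log s$. Since $\dv(w^q\rho\,\nu)=w^q\rho\,\zeta$ and $\p_\nu\nu=m$, we have
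\begin{align*}
V+\frac y{2\tau}&=q(\alpha\nu+m)+(s-1)(\zeta\nu+m)+\frac{2AD\xi}\xi\\
&=(s\zeta-\beta)\nu+(b+s)m+\frac{2AD\xi}\xi.
\end{align*}
Now $|D\xi|^2\le CH\,\mathbf 1_{\{w<2\delta\}}+CR^{-2}$, so $\E|D\xi|^2\to0$ as $\delta\to0$ and $R\to\infty$. The remaining terms converge by dominated convergence.
\end{proof}

\section{Hypercontractivity and gradient bounds}\label{S:hyp}

The following theorem allows the power of the gradient to increase with time.

\begin{thrm}[Hypercontractive monotonicity formula]\label{T:hyper}
Let $u\in\TT(I)$, $x\in\Rn$ and $[t_1,t_2]\subset I\cap(-\infty,T)$. Let $q\in C^1([t_1,t_2])$ satisfy $q>\max\{1,p-1\}$ and
\begin{equation}\label{speed}
0\le\Lambda(t):=(T-t)\,q'(t)\le q(t)-p+1.
\end{equation}
Then
\begin{equation}\label{main}
N_{q(t_2)}(t_2)\le\exp\left(\int_{t_1}^{t_2}\frac{\Gamma(q(t),\Lambda(t))}{T-t}\,dt\right)N_{q(t_1)}(t_1).
\end{equation}
In particular, if $q(t)=p-1+\frac\kappa{T-t}$ with $\kappa>0$, then \eqref{hyper} is non-increasing as long as $q(t)>1$.

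If equality holds in \eqref{main}, with both sides finite and positive, then for each $t\in(t_1,t_2)$ the function $u(\cdot,t)$ depends on only one Euclidean coordinate, after a rotation.
\end{thrm}

By Proposition \ref{P:gauss}(i), the rate $\Gamma$ cannot be lowered for any $q$, $\Lambda$ or $n$, and no finite rate exists when $\Lambda>q-p+1$. By Proposition \ref{P:gauss}(ii), the quantity \eqref{hyper} is constant along a non-trivial solution. The limit $t_2\to T$ leads to the following result, which contains \eqref{mean}.

\begin{thrm}[Sharp gradient bound]\label{T:mean}
Let $u\in\TT(I)$, and let $q\ge1$, $q>p-1$. For all $t<T$ in $I$ and all $x,z\in\Rn$,
\begin{equation}\label{harnack}
|Du(z,T)|\le C_{p,q}\,e^{\frac{|x-z|^2}{4(q-p+1)(T-t)}}\left(\int_{\Rn}|Du(y,t)|^q\,G(x,y,T-t)\,dy\right)^{1/q}.
\end{equation}
The factor in front of the integral is optimal for every $n$, $x$ and $z$. If $p>2$ and $1\le q\le p-1$, no such inequality holds.
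\end{thrm}

The proofs require three lemmas. The first contains the main computation.

\begin{lemma}\label{L:tame}
In the setting of Theorem \ref{T:hyper}, assume in addition that for some $\ve>0$
\begin{equation}\label{tame}
(1+w)^{q(t)}\rho\le Ce^{-\ve|y|^2}\qquad\text{on }\Rn\times[t_1,t_2].
\end{equation}
Write $N(t)=N_{q(t)}(t)$. If $N(t_2)>0$, then $N>0$ on $[t_1,t_2]$, and
\begin{equation}\label{diss}
\log\frac{N(t_2)}{N(t_1)}+\int_{t_1}^{t_2}\frac a{q^2}\,\E|D\nu|^2\,dt\le\int_{t_1}^{t_2}\frac{\Gamma(q,\Lambda)}\tau\,dt.
\end{equation}
In particular, \eqref{main} holds.
\end{lemma}

\begin{proof}
We may assume that $x=0$. By \eqref{tame} and \eqref{growth}, the function $w^q(1+|\log w|)\rho$ has Gaussian decay. We use Proposition \ref{P:id} with $\phi=\eta_R^4\rho$, for which $\beta$ is replaced by $\beta+4\p_\nu\eta_R/\eta_R$. By \eqref{cut}, the right-hand side of \eqref{cacc} is bounded in $R$. Hence $\int_{t_1}^{t_2}\int w^qH\rho<\infty$.

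We can now let $R\to\infty$ in \eqref{exact}, on any subinterval, by dominated convergence. We find that $E(t)=E_{q(t)}(t)$ is absolutely continuous and that, for every continuous $c(t)$,
\[
E'=\int w^q\rho\,\Big(\frac c{2\tau}+q'\log w-\mathcal Q_c\Big)\qquad\text{for a.e. }t.
\]
Where $E>0$, this reads
\begin{equation}\label{logN}
q^2\tau\,(\log N)'=\frac{qc}2+\Lambda\Ent-\tau\,\E[q\mathcal Q_c].
\end{equation}

Let $\sigma=\sigma(t)$ be the root of \eqref{sigma}. We choose
\[
s=\sqrt\sigma,\qquad K=a+bk+2\Lambda s+2(k-\Lambda)\sigma,\qquad c=q-\frac Kq.
\]
By \eqref{abk} we have $qc=ab+k-2\Lambda s-2(k-\Lambda)\sigma$. It then follows from \eqref{Gamma} that
\begin{equation}\label{alg1}
\frac{qc}2+\Lambda(s-1-\log s)=q^2\,\Gamma(q,\Lambda).
\end{equation}
Since $ab-\Lambda\sigma=(k-\Lambda)\sigma^2$, we also have
\[
ab\,\zeta^2+(qc-ab-k)\zeta\beta+k\beta^2-\Lambda(s\zeta-\beta)^2=(k-\Lambda)(\sigma\zeta-\beta)^2\ge0.
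\]
Finally, $\Lambda\le k$ and $\Lambda\sigma\le ab$ imply
\[
\Lambda(b+s)^2=\Lambda b^2+2\Lambda bs+\Lambda\sigma\le b\,(bk+2\Lambda s+a)\le bK.
\]
We insert the last two relations in \eqref{Q}. Because $q(q-c)=K\ge a$ and $q-b=1$, we obtain
\begin{equation}\label{alg2}
q\mathcal Q_c-\Lambda\big[(s\zeta-\beta)^2+(b+s)^2|m|^2\big]\ge K\big(|m|^2+|S|^2\big)\ge a|D\nu|^2.
\end{equation}

Proposition \ref{P:lsi} applies for a.e. $t$ with $E(t)>0$. As $\Lambda\ge0$, we may substitute \eqref{lsi} in \eqref{logN}. By \eqref{alg1} and \eqref{alg2},
\[
(\log N)'\le\frac{\Gamma(q,\Lambda)}\tau-\frac a{q^2}\,\E|D\nu|^2.
\]
In particular $(\log N)'$ is bounded above, so $N$ cannot vanish before a time at which it is positive. Integration gives \eqref{diss}.
\end{proof}

We next explain how \eqref{harnack} arises. Let $t<T$ be in $I$ and $q>\max\{1,a\}$. Put $\kappa=k(T-t)$ and $\bar q(t')=a+\kappa/(T-t')$, so that $\bar q(t)=q$. For this path both sides of the upper bound in \eqref{speed} are equal. By Lemma \ref{L:const}(ii), inequality \eqref{main} on $[t,t']$ becomes
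\begin{equation}\label{crit}
C_{p,\bar q(t')}\,N_{\bar q(t')}(t')\le C_{p,q}\,N_q(t).
\end{equation}
Restricting the integral to $B_r(z)$, and writing $\tau'=T-t'$, we have
\[
N_{\bar q(t')}(t')\ge\inf_{B_r(z)}w(\cdot,t')\,\Big(\frac{|B_r|}{(4\pi\tau')^{n/2}}\Big)^{1/\bar q(t')}\exp\Big(-\frac{(|x-z|+r)^2}{4\bar q(t')\tau'}\Big).
\]
As $t'\uparrow T$ we have $\bar q(t')\tau'\to\kappa$, while the middle factor and $C_{p,\bar q(t')}$ tend to $1$. Letting then $r\to0$, we conclude that
\begin{equation}\label{implies}
\text{if \eqref{crit} holds for all } t'\in(t,T),\text{ then \eqref{harnack} holds.}
\end{equation}

It remains to remove the assumption \eqref{tame}. This is the purpose of the next two lemmas.

\begin{lemma}\label{L:short}
Let $u\in\TT(I)$, let $J\subset I$ be a compact interval, and let $q\ge1$, $q>a$. There is $h_0>0$ such that \eqref{harnack} holds for all $x,z$ whenever $t,T\in J$ and $0<T-t\le h_0$.
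\end{lemma}

\begin{proof}
With $M$ as in \eqref{growth}, choose $h_0$ so that $4(q+1)Mh_0<1$. Let $q>1$. Since $\bar q(t')\tau'\le qh_0$, the path $\bar q$ satisfies \eqref{tame} on $[t,t']$ for every $t'<T$. The claim follows from Lemma \ref{L:tame} and \eqref{implies}. If $q=1$, the same $h_0$ works for all exponents in $(1,2]$, and we pass to the limit by dominated convergence.
\end{proof}

\begin{lemma}\label{L:growth}
Let $u\in\TT(I)$, $x=0$, $[t_1,t_2]\subset I\cap(-\infty,T)$, and let $q\ge1$, $q>a$ be constant. Suppose that $E_q(t_1)<\infty$, and put
\[
\theta(t)=q\tau_1-a(t-t_1)=a\tau+k\tau_1.
\]
For every $t'\in(t_1,t_2]$ and every $0<\ve<k\tau_1/2$, there is $C$ such that
\[
w(z,t)\le C\exp\frac{|z|^2}{4(\theta(t)-\ve)}\qquad\text{on }\Rn\times[t',t_2].
\]
\end{lemma}

\begin{proof}
Take $h_0$ from Lemma \ref{L:short} for $J=[t_1,t_2]$, and decrease it so that $qh_0<k\tau_1/2$. Call a pair $(t_*,\theta)$ \emph{admissible} if $\int w^q(y,t_*)e^{-q|y|^2/4\theta}dy<\infty$. By assumption, $(t_1,\theta(t_1))$ is admissible.

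Let $(t_*,\theta)$ be admissible with $\theta>k\tau_1/2$, and let $0<h\le h_0$ with $t_*+h\le t_2$. Since
\[
\sup_y\Big(\frac{q|y|^2}{4\theta}-\frac{|x'-y|^2}{4h}\Big)=\frac{q|x'|^2}{4(\theta-qh)},
\]
Lemma \ref{L:short} with pole $(x',t_*+h)$ gives
\[
w(z,t_*+h)\le Ch^{-\frac n{2q}}\exp\Big(\frac{|x'-z|^2}{4kh}+\frac{|x'|^2}{4(\theta-qh)}\Big).
\]
Minimizing in $x'$, and recalling that $q-k=a$, we obtain
\begin{equation}\label{step}
w(z,t_*+h)\le Ch^{-\frac n{2q}}\exp\frac{|z|^2}{4(\theta-ah)},
\end{equation}
with $C$ independent of $h$ and $z$. Thus $(t_*+h,\theta')$ is admissible for every $0<\theta'<\theta-ah$.

By induction, $(t,\theta)$ is admissible whenever $t\in[t_1,t_2]$ and $0<\theta<\theta(t)$. We cover $[t',t_2]$ by finitely many intervals of the form $[t_*+h_1,t_*+h_0]$, with $t_*\ge t_1$ and $h_1>0$. On each of them we apply \eqref{step} with $\theta=\theta(t_*)-\ve$.
\end{proof}

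\begin{proof}[Proof of Theorem \ref{T:hyper}]
Let $x=0$, $q_1=q(t_1)$ and $k_1=q_1-a$. We may assume that $N_{q_1}(t_1)<\infty$. For small $\ve>0$, the function $q_\ve=a+(1-\ve)(q-a)$ again satisfies the hypotheses, with $\Lambda_\ve=(1-\ve)\Lambda$. By \eqref{speed}, $(q-a)\tau$ is non-increasing. Therefore
\[
q_\ve(t)\,\tau\le a\tau+(1-\ve)k_1\tau_1=\theta(t)-\ve k_1\tau_1,
\]
where $\theta$ is as in Lemma \ref{L:growth} for the exponent $q_1$. That lemma shows that $q_\ve$ satisfies \eqref{tame} on $[t',t_2]$ for every $t'>t_1$. So Lemma \ref{L:tame} applies there.

For $t'$ close to $t_1$ we have $q_\ve(t')\le q_1$, and Theorem \ref{T:struwe} gives
\[
N_{q_\ve(t')}(t')\le N_{q_1}(t')\le\Big(\frac{\tau_1}{T-t'}\Big)^{\gamma_{p,q_1}/q_1}N_{q_1}(t_1).
\]
We let $t'\downarrow t_1$ and then $\ve\to0$. Since $\Gamma$ is continuous and $N_{q_\ve(t_2)}(t_2)\uparrow N_{q(t_2)}(t_2)$, we obtain \eqref{main}. The assertion about \eqref{hyper} is \eqref{crit}.

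Suppose now that equality holds in \eqref{main}, with finite positive sides. In the same limit, the right-hand side of \eqref{diss} minus its first term has upper limit at most zero. The norms $N_{q_\ve(t)}(t)$ are bounded uniformly in $\ve$ and $t$, by the estimate just proved. Hence $\int_{t_1}^{t_2}\int w^{q_\ve}|D\nu|^2\rho\to0$. By Fatou's lemma and continuity, $D\nu=0$ in $U$ for $t_1<t<t_2$.

Fix such a $t$ and a point $y_0$ with $w(y_0,t)>0$, and let $e=\nu(y_0,t)$. Near any point where $Du=Du(y_0,t)$, the function $u(\cdot,t)$ depends only on $\langle e,y\rangle$. The set of such points in the hyperplane $y_0+e^\perp$ is thus open and closed, so it is the whole hyperplane. Two hyperplanes which are not parallel intersect. It follows that $Du(\cdot,t)$ is everywhere parallel to $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mean}]
For $q>1$, inequality \eqref{harnack} follows from Theorem \ref{T:hyper} and \eqref{implies}.

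Let $q=1$, so that $a<1$. We may assume that $x=0$ and $N_1(t)<\infty$. Fix $t'\in(t,T)$ and apply Lemma \ref{L:growth} with $t_1=t$. Since $\theta(t')>T-t'$, the norm $N_{\tilde q}(t')$ is finite for $\tilde q>1$ close to $1$, and it tends to $N_1(t')$ as $\tilde q\downarrow1$. Hence \eqref{harnack} holds with $q=1$ and with $t'$ in place of $t$. We let $t'\downarrow t$ and use Theorem \ref{T:struwe}.

The assertions on optimality are contained in Proposition \ref{P:dual}.
\end{proof}

We conclude by showing that the prefactor in Theorem \ref{T:struwe} can be replaced by a constant.

\begin{cor}\label{C:final}
Let $u\in\TT(I)$, $q\ge1$, $q>p-1$, and let $t_1<t_2<T$ with $t_1,t_2\in I$. Then
\[
E_q(t_2)\le\min\left\{\Big(\frac{T-t_1}{T-t_2}\Big)^{\gamma_{p,q}},\ C_{p,q}^q\right\}E_q(t_1).
\]
Neither $\gamma_{p,q}$ nor $C_{p,q}$ can be decreased.
\end{cor}

\begin{proof}
The first bound is Theorem \ref{T:struwe}. By \eqref{harnack} with $z=x$, we have $w^q(\cdot,t_2)\le C_{p,q}^q\,P_{t_2-t_1}\big(w^q(\cdot,t_1)\big)$. Applying $P_{T-t_2}$ gives the second bound. Its optimality follows from Proposition \ref{P:dual} on letting $t_2\uparrow T$.
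\end{proof}

\begin{rmrk}
The bound in Corollary \ref{C:final} is sharp to first order as $t_2\downarrow t_1$, and in the limit $t_2\uparrow T$. We have not determined the best constant for a fixed $q$ and a fixed intermediate ratio $(T-t_1)/(T-t_2)$. To do so by the present method one would have to allow $q(t)$ to decrease, and then \eqref{lsi} points in the wrong direction.
\end{rmrk}

\end{document}
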